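\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\dx}{\partial_x}
\newcommand{\dz}{\partial_z}
\newcommand{\dive}{\mathrm{div}\,}
\newcommand{\Ho}{\mathcal H^1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{\bf An elementary proof of compactness and of the sharp lower bound for a 2D smectics model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the smectic energy
\[
E_\e(u)=\frac12\int_\Omega \frac1\e\Big(u_z-\frac12u_x^2\Big)^2+\e\,u_{xx}^2\,dx\,dz .
\]
Novack and Yan proved that sequences with bounded energy have strongly compact gradients as $\e\to0$, provided $u_x$ stays bounded in $L^p$ for some $p>6$. We give a short proof from one algebraic identity, one test function and Rellich's theorem. It does not use the div-curl lemma, and it works for every $p\ge3$. We also recover their lower bound and prove that it is sharp by an explicit convolution in one variable.
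\end{abstract}

\section{Introduction}

A smectic-A liquid crystal is made of fluid layers that resist both compression and bending. If the layers are nearly horizontal and their displacement $u$ depends on only two variables, the rescaled free energy of a sample $\Omega\subset\R^2$ is approximately
\begin{equation}\label{energy}
E_\e(u)=\frac12\int_\Omega\left[\frac1\e\Big(\dz u-\frac12(\dx u)^2\Big)^2+\e(\dx^2u)^2\right]dx\,dz,
\end{equation}
where $\e$ is the penetration depth. Brener and Marchenko \cite{BM99} used this model to describe edge dislocations. Santangelo and Kamien \cite{SK} recovered their solution by writing the energy as a square plus a divergence, which is known as the BPS decomposition.

The limit $\e\to0$ resembles that of the Aviles--Giga functional. There, lower bounds come from the entropies of Jin and Kohn \cite{JK}, compactness was proved in \cite{ADM,DKMO}, and matching upper bounds for $BV$ gradients are due to Conti and De Lellis \cite{CD} and Poliakovsky \cite{P07}. Novack and Yan \cite{NY} established the corresponding results for \eqref{energy}.

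Their compactness theorem is proved by the method of Murat and Tartar \cite{Mu,Ta}. An entropy production is split into two parts, shown to be compact in some $W^{-1,q}$ with $q<2$, and then shown by interpolation to be compact in $H^{-1}$. The div-curl lemma is then used to identify the weak limits. The interpolation is the step that requires $p>6$. The three-dimensional result in \cite{NY3D} also rests on the div-curl lemma. On the torus, Besov and Fourier estimates give compactness with no $L^p$ assumption \cite{NYper}, but that argument uses periodicity.

Our main purpose is to give a direct proof of the compactness theorem. We treat the other two theorems of \cite{NY} as well, so that the paper contains:
\begin{itemize}
\item compactness when $\dx u_n$ is bounded in $L^p$ for some $p\ge3$ (Theorem \ref{cpt}),
\item the asymptotic lower bound for $E_\e$ (Theorem \ref{lbd}), and
\item the matching upper bound for limits with $\nabla u\in BV\cap L^\infty$ (Theorem \ref{ubd}).
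\end{itemize}

The energy controls the $L^1$ norm of $\dive\Sigma(\nabla u)$, where $\Sigma$ is the vector field in the BPS decomposition. The point of our compactness proof is that $\Sigma$ is \emph{monotone}, up to an error bounded by the square of the compression strain (Lemma \ref{mono}). We may therefore argue as for an elliptic equation with $L^1$ data: subtract the equations for $u_n$ and $u_k$, and test with a truncation of $u_n-u_k$. This shows directly that, along a subsequence, $\dx u_n$ is Cauchy in measure.

Both ingredients have a history. The truncation is the device of Boccardo and Murat \cite{BoMu} for monotone equations. When the strain vanishes, Lemma \ref{mono} is the Burgers case of Tartar's inequality \cite{Ta}, which enters \cite{NY} after the div-curl lemma and is used quantitatively in \cite{GP}. Related links between entropies and ellipticity appear in \cite{LP}, which follows \v Sver\'ak \cite{Sv}, and in \cite{LT}. What we add is the exact form of the identity for nonzero strain, which allows the truncation argument to be applied to $u_n$ itself.

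The argument for the lower bound is that of \cite{JK,NY}, except that the jump cost now follows at once from Lemma \ref{mono}. The upper bound is obtained in \cite{NY} from a cell problem and a general theorem of Poliakovsky \cite{P08}. We use neither, although we keep the idea of mollifying with a variable kernel from \cite{P07,P08}. Since $\dx^2u$ is the only second derivative in \eqref{energy}, it is enough to mollify in $x$, and the energy can then be computed one horizontal line at a time.

Section \ref{sec:pre} contains the two identities on which the paper is based. Compactness is proved in Section \ref{sec:cpt}, and the lower and upper bounds in Sections \ref{sec:lbd} and \ref{sec:ubd}.

\section{Preliminaries}\label{sec:pre}

We fix a bounded domain $\Omega\subset\R^2$ and regard $E_\e$ as a functional with values in $[0,\infty]$ on
\[
\mathcal A=\{u\in H^1(\Omega):\dx^2u\in L^2(\Omega)\}.
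\]
For $m\in\R^2$, define the compression strain $\rho$ and the vector field $\Sigma$ of \cite{NY} by
\[
\rho(m)=m_2-\tfrac12m_1^2,\qquad \Sigma(m)=\big(m_1m_2-\tfrac16m_1^3,\,-\tfrac12m_1^2\big).
\]

\begin{lemma}\label{mono}
Let $a,b\in\R^2$, $d=a_1-b_1$ and $s=\rho(a)+\rho(b)$. Then
\begin{equation}\label{key}
(\Sigma(a)-\Sigma(b))\cdot(a-b)=\frac{d^4}{12}+\frac{d^2s}{2}\ \ge\ \frac{d^4-36s^2}{24}.
\end{equation}
\end{lemma}

\begin{proof}
The terms on the left that contain $a_2$ or $b_2$ add up to
\[
d(a_1a_2-b_1b_2)-\tfrac12d(a_1+b_1)(a_2-b_2)=\tfrac12d^2(a_2+b_2)=\tfrac12d^2s+\tfrac14d^2(a_1^2+b_1^2).
\]
Adding the remaining term $-\frac16d^2(a_1^2+a_1b_1+b_1^2)$ gives the equality. The inequality is equivalent to $(d^2+6s)^2\ge0$.
\end{proof}

\begin{lemma}\label{divlem}
Let $u\in\mathcal A$ with $\rho(\nabla u)\in L^2(\Omega)$. Then $\dx u\in L^4(\Omega)$, and
\begin{equation}\label{weak}
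\int_\Omega\Sigma(\nabla u)\cdot\nabla\zeta=-\int_\Omega\zeta\,\rho(\nabla u)\,\dx^2u
\end{equation}
for every bounded, compactly supported $\zeta\in H^1(\Omega)$ with $\dx\zeta\in L^4(\Omega)$.
\end{lemma}

\begin{proof}
We have $(\dx u)^2=2\dz u-2\rho(\nabla u)\in L^2$. For smooth $u$ the mixed derivatives cancel in $\dive\Sigma(\nabla u)$, leaving $\rho(\nabla u)\dx^2u$, and \eqref{weak} follows. In general, mollify $u$. On the support of $\zeta$, the mollifications of $\dx u$ converge in $L^4$, and those of $\dz u$ and $\dx^2u$ converge in $L^2$. Hence $\Sigma_1$ converges in $L^{4/3}$, while $\Sigma_2$ and $\rho$ converge in $L^2$. Both sides of \eqref{weak} therefore pass to the limit.
\end{proof}

\section{Compactness}\label{sec:cpt}

The case $p>6$ of the following theorem is \cite[Theorem 3.1]{NY}.

\begin{theorem}\label{cpt}
Let $p\ge3$ and $\e_n\searrow0$, and suppose that $u_n\in\mathcal A$ satisfy
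\[
\|\dx u_n\|_{L^p}\le C\quad\text{and}\quad E_{\e_n}(u_n)\le C.
\]
Then $\{\dx u_n\}$ is relatively compact in $L^q(\Omega)$ for $1\le q<p$, and $\{\dz u_n\}$ is relatively compact in $L^r(\Omega)$ for all $r\in[1,2]$ with $r<p/2$. In particular, $r=2$ is allowed when $p>4$.
\end{theorem}

As in \cite{NY}, we prove a more general statement about vector fields, in which $\e_n$ does not appear.

\begin{proposition}\label{prop}
Let $m_n\in L^2(\Omega;\R^2)$ be curl-free, and set $v_n=m_{n1}$ and $w_n=\rho(m_n)$. Assume that $w_n,\dx v_n\in L^2(\Omega)$ and
\begin{equation}\label{hyp}
\|w_n\|_{L^2}\to0,\qquad \|w_n\dx v_n\|_{L^1}\le C,\qquad \|v_n\|_{L^3}\le C.
\end{equation}
Then a subsequence of $\{v_n\}$ converges almost everywhere in $\Omega$.
\end{proposition}

\begin{proof}
By a diagonal argument, it suffices to fix discs $B'\Subset B\subset\Omega$ and find a subsequence that is Cauchy in measure on $B'$. On $B$, write $m_n=\nabla u_n$ with $\int_Bu_n=0$. By \eqref{hyp},
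\[
m_n=\big(v_n,\tfrac12v_n^2+w_n\big)\ \text{ is bounded in }L^{3/2},\qquad
\Sigma(m_n)=\big(\tfrac13v_n^3+v_nw_n,-\tfrac12v_n^2\big)\ \text{ is bounded in }L^1.
\]
By the Poincar\'e inequality and Rellich's theorem, we may assume that $u_n$ converges in $L^1(B)$.

Choose $\varphi\in C_c^\infty(B;[0,1])$ with $\varphi=1$ on $B'$. For $\delta>0$ and indices $n,k$, let
\[
T=\max\{-\delta,\min\{u_n-u_k,\delta\}\},\qquad G=B\cap\{|u_n-u_k|<\delta\},
\]
so that $|T|\le\delta$ and $\nabla T=\mathbf 1_G\,(m_n-m_k)$ a.e. Apply \eqref{weak} on $B$ to $u_n$ and to $u_k$, with $\zeta=\varphi T$, and subtract:
\begin{align*}
\int_G\varphi\,&\big(\Sigma(m_n)-\Sigma(m_k)\big)\cdot(m_n-m_k)\\
&=-\int_BT\Big[\varphi\,(w_n\dx v_n-w_k\dx v_k)+\big(\Sigma(m_n)-\Sigma(m_k)\big)\cdot\nabla\varphi\Big]\le C'\delta.
\end{align*}
Here $C'$ is independent of $n,k,\delta$, because the bracket is bounded in $L^1$. By \eqref{key},
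\[
\int_{G\cap B'}|v_n-v_k|^4\le24C'\delta+36\|w_n+w_k\|_{L^2}^2 .
\]
For any $\eta>0$, Chebyshev's inequality on $B\setminus G$ and on $G\cap B'$ now gives
\[
\big|B'\cap\{|v_n-v_k|>\eta\}\big|\le\frac{\|u_n-u_k\|_{L^1(B)}}{\delta}+\frac{24C'\delta+36\|w_n+w_k\|^2_{L^2}}{\eta^4}.
\]
Letting $n,k\to\infty$ and then $\delta\to0$ shows that $\{v_n\}$ is Cauchy in measure on $B'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cpt}]
The fields $m_n=\nabla u_n$ satisfy \eqref{hyp}, since $\|w_n\|_{L^2}^2\le2\e_nE_{\e_n}(u_n)$ and $\|w_n\dx v_n\|_{L^1}\le E_{\e_n}(u_n)$. Thus every subsequence of $v_n=\dx u_n$ has a further subsequence converging a.e. Being bounded in $L^p$, it converges in $L^q(\Omega)$ for $q<p$ by Vitali's theorem. Then $\dz u_n=\frac12v_n^2+w_n$ converges in $L^r(\Omega)$ whenever $r\le2$ and $2r<p$.
\end{proof}

\begin{remark}
The last two sentences apply to any fields satisfying \eqref{hyp} with $v_n$ bounded in $L^p$. After changing the sign of $m_{n2}$, they give \cite[Proposition 3.2]{NY} as well.
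\end{remark}

\section{The Lower Bound}\label{sec:lbd}

For $m\in(BV\cap L^\infty)(\Omega;\R^2)$, let $J_m$ be the jump set, $\nu$ its unit normal and $m^\pm$ the traces. We use the following part of the $BV$ chain rule \cite[Theorem 3.96]{AFP}: if $\Phi\in C^1(\R^2;\R^2)$, then $\Phi(m)\in BV$, and
\begin{equation}\label{chain}
D[\Phi(m)]=\big(\Phi(m^+)-\Phi(m^-)\big)\otimes\nu\,\Ho\quad\text{on }J_m.
\end{equation}
When $\nabla u\in BV\cap L^\infty$, we put $j=|\dx u^+-\dx u^-|$ and
\[
E_0(u)=\int_{J_{\nabla u}}\big|\big(\Sigma(\nabla u^+)-\Sigma(\nabla u^-)\big)\cdot\nu\big|\,d\Ho .
\]
This energy is explicit on the class of strain-free states
\[
\mathcal A_0=\{u\in W^{1,\infty}(\Omega):\nabla u\in BV(\Omega;\R^2),\ \rho(\nabla u)=0\text{ a.e.}\}.
\]

\begin{lemma}\label{cost}
For $u\in\mathcal A_0$,
\[
E_0(u)=\frac1{12}\int_{J_{\nabla u}}j^3|\nu_1|\,d\Ho=\int_{J_{\nabla u}}\frac{|\dx u^+-\dx u^-|^3}{12\sqrt{1+\frac14(\dx u^++\dx u^-)^2}}\,d\Ho .
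\]
\end{lemma}

\begin{proof}
Let $a=\nabla u^+$ and $b=\nabla u^-$, so that $\rho(a)=\rho(b)=0$. Since $D\nabla u$ is symmetric, $\nu=\pm(a-b)/|a-b|$ at $\Ho$-a.e.\ jump point. By \eqref{key}, the integrand of $E_0$ is $j^4/(12|a-b|)=j^3|\nu_1|/12$. The second formula holds because $a-b$ is parallel to $(1,\frac12(a_1+b_1))$.
\end{proof}

\begin{theorem}\label{lbd}
Let $\e_n\searrow0$ and $u_n\in\mathcal A$, and let $u\in H^1(\Omega)$ have $\nabla u\in BV\cap L^\infty$. If $\dx u_n\to\dx u$ in $L^3(\Omega)$ and $\dz u_n\to\dz u$ in $L^{3/2}(\Omega)$, then
\[
\liminf_{n\to\infty}E_{\e_n}(u_n)\ge E_0(u).
\]
\end{theorem}

\begin{proof}
For $\zeta\in C_c^\infty(\Omega)$ with $|\zeta|\le1$, Lemma \ref{divlem} gives $\int_\Omega\Sigma(\nabla u_n)\cdot\nabla\zeta\le E_{\e_n}(u_n)$. By H\"older's inequality, $\Sigma(\nabla u_n)\to\Sigma(\nabla u)$ in $L^1$. Hence $|\dive\Sigma(\nabla u)|(\Omega)\le\liminf E_{\e_n}(u_n)$. By \eqref{chain}, $|\dive\Sigma(\nabla u)|(J_{\nabla u})=E_0(u)$.
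\end{proof}

\begin{remark}
For any $p>3$, Theorem \ref{cpt} gives compactness in the topology used in Theorem \ref{lbd}.
\end{remark}

\section{An Estimate on Horizontal Lines and the Upper Bound}\label{sec:ubd}

We now show that the lower bound is attained on $\mathcal A_0$.

\begin{theorem}\label{ubd}
Suppose that $\partial\Omega$ is of class $C^2$ and $u\in\mathcal A_0$. There are $u_\e\in C^\infty(\R^2)$ such that, as $\e\to0$, $u_\e\to u$ in $W^{1,p}(\Omega)$ for every $1\le p<\infty$ and $E_\e(u_\e)\to E_0(u)$.
\end{theorem}

We need the standard slicing properties of a function $m\in BV(\R^2;\R^2)$ \cite[Section 3.11]{AFP}. For a.e.\ $z$, the slice $m(\cdot,z)$ is in $BV(\R;\R^2)$. Its jump points are the $y$ with $(y,z)\in J_m$, and its one-sided limits there are $m^\pm(y,z)$ in some order. The measures $\sigma_z=|D[m(\cdot,z)]|$ satisfy $\int\sigma_z(\R)\,dz<\infty$. Also, by the area formula, every Borel function $h\ge0$ satisfies
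\begin{equation}\label{area}
\int_\R\ \sum_{y:\,(y,z)\in J_m}h(y,z)\,dz=\int_{J_m}h\,|\nu_1|\,d\Ho .
\end{equation}
The next lemma will show that on each line only the jumps contribute to the energy.

\begin{lemma}\label{line}
Let $\sigma$ be a finite nonnegative measure on $\R$, let $L>0$, and set
\[
K_\e(x)=\int_\R e^{-|x-y|/(L\e)}\,d\sigma(y).
\]
Let $F_\e$ be measurable functions with $0\le F_\e\le A\min\{K_\e,K_\e^2\}$ a.e. Suppose that $F_\e(y+\e s)\to F^y(s)$ as $\e\to0$, for every atom $y$ of $\sigma$ and every $s\in\R$. Then
\[
\frac1\e\int_\R F_\e\,dx\le2AL\,\sigma(\R)\qquad\text{and}\qquad
\lim_{\e\to0}\frac1\e\int_\R F_\e\,dx=\sum_{y\text{ atom}}\int_\R F^y(s)\,ds .
\]
\end{lemma}

\begin{proof}
We may assume $\sigma\ne0$, so that $K_\e>0$. Write $F_\e=(F_\e/K_\e)K_\e$ and use Fubini's theorem:
\[
\frac1\e\int_\R F_\e\,dx=\int_\R\int_\R\frac{F_\e(y+\e s)}{K_\e(y+\e s)}\,e^{-|s|/L}\,ds\,d\sigma(y).
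\]
The integrand is at most $Ae^{-|s|/L}$, which gives the bound. Next, $K_\e(y+\e s)\to e^{-|s|/L}\sigma(\{y\})$ for all $y$ and $s$. If $y$ is an atom, the integrand therefore tends to $F^y(s)/\sigma(\{y\})$. Otherwise it tends to $0$, because $F_\e/K_\e\le AK_\e$. Dominated convergence along any sequence $\e\to0$ gives the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ubd}]
\emph{Step 1: extension.} Localize $u$ by a partition of unity and flatten $\partial\Omega$ by $C^2$ charts. These operations preserve the class of Lipschitz functions with $BV$ gradient. Extend each piece $f(s,t)$ from $t>0$ to $t<0$ by $3f(s,-t)-2f(s,-2t)$. The traces of $f$ and of $\nabla f$ from the two sides of $\{t=0\}$ then agree. We may thus assume that $u$ is Lipschitz and compactly supported on $\R^2$, and that $m=\nabla u\in BV(\R^2;\R^2)$ satisfies $\Ho(J_m\cap\partial\Omega)=0$. Put $v=\dx u$ and $J=J_m\cap\Omega$.

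\smallskip
\emph{Step 2: the construction.} Let $g(t)=1/(1+e^{-t})$. Then
\[
g'=g(1-g),\qquad |g''|\le g'\le e^{-|t|},\qquad \int_\R g'=1,\qquad\int_\R g''=0,\qquad\int_\R(g')^2=\frac16 .
\]
Fix $L\ge1$ and a smooth function $\lambda:\R^2\to[1/L,L]$. For a bounded function $f$ and a Schwartz function $k$, write
\[
[f]_k(x,z)=\int_\R f(x-\e\lambda t,z)\,k(t)\,dt=\int_\R f(y,z)\,k\Big(\frac{x-y}{\e\lambda}\Big)\frac{dy}{\e\lambda},\qquad\lambda=\lambda(x,z).
\]
Our competitor is $U_\e=[u]_{g'}$. We have
\[
\nabla U_\e=[m]_{g'}-\e\,[v]_{tg'}\nabla\lambda,\qquad
\e\,\dx[v]_k=\frac1\lambda[v]_{k'}-\e\,\frac{\dx\lambda}{\lambda}[v]_{(tk)'} .
\]
The first formula is the chain rule in the first integral, extended to Lipschitz $u$ by mollification. The second follows by differentiating the kernel in the second integral. Since $m$ is bounded, we obtain, locally uniformly in $\R^2$,
\begin{equation}\label{exp}
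U_\e=u+O(\e),\qquad\nabla U_\e=[m]_{g'}+O(\e),\qquad \e\,\dx^2U_\e=\lambda^{-1}[v]_{g''}+O(\e).
\end{equation}
Almost every slice of $m$ is continuous off a countable set, so $[m]_{g'}\to m$ boundedly and a.e. Hence $U_\e\to u$ in $W^{1,p}(\Omega)$ for all $p<\infty$. By \eqref{exp} and the triangle inequality in $L^2$,
\begin{equation}\label{red}
E_\e(U_\e)^{1/2}=\Big(\frac1\e\int_{\R^2}F_\e\Big)^{1/2}+O(\sqrt\e),\qquad
F_\e:=\frac{\mathbf 1_\Omega}{2}\Big(\rho\big([m]_{g'}\big)^2+\lambda^{-2}[v]_{g''}^2\Big).
\end{equation}

\smallskip
\emph{Step 3: the limiting energy.} We check that Lemma \ref{line} applies to $F_\e(\cdot,z)$ and $\sigma=\sigma_z$ for a.e.\ $z$. Recall that $\rho(m)=0$ a.e.\ in $\Omega$, that $\rho$ is locally Lipschitz, and that $\int g'=1$ and $\int g''=0$. So, for a.e.\ $x$,
\[
\sqrt{F_\e(x,z)}\le C\int_\R|m(x-\e\lambda t,z)-m(x,z)|\,e^{-|t|}\,dt\le C'\min\{1,K_\e(x)\}.
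\]
The bound by $K_\e$ comes from estimating the increment of $m$ by the $\sigma_z$-measure of the interval between the two points and applying Fubini's theorem. Squaring gives the inequality required in the lemma, with $A$ independent of $z$ and $\e$.

Let $y$ be an atom of $\sigma_z$. By Step 1, after discarding a null set of $z$, we have $(y,z)\notin\partial\Omega$. If $(y,z)\notin\overline\Omega$, then $F^y=0$. If $(y,z)\in\Omega$, let $a$ and $b$ be the right and left limits of the slice, so that $\rho(a)=\rho(b)=0$. Put $\tau=s/\lambda(y,z)$. At the point $(y+\e s,z)$, dominated convergence gives
\[
[m]_{g'}\to g(\tau)\,a+(1-g(\tau))\,b,\qquad [v]_{g''}\to g'(\tau)\,(a_1-b_1).
\]
Since $\rho(ga+(1-g)b)=\frac12g(1-g)j^2=\frac12g'j^2$, we find
\[
F^y(s)=\frac12\Big(\frac{j^4}4+\frac{j^2}{\lambda^2}\Big)g'(s/\lambda)^2,\qquad
\int_\R F^y\,ds=\frac1{12}\Big(\frac{\lambda j^4}4+\frac{j^2}\lambda\Big),
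\]
where $j$ and $\lambda$ are evaluated at $(y,z)$. The bound in Lemma \ref{line} justifies dominated convergence in $z$. Together with \eqref{area} and \eqref{red}, this yields
\[
\lim_{\e\to0}E_\e(U_\e)=I(\lambda):=\frac1{12}\int_J\Big(\frac{\lambda j^4}4+\frac{j^2}\lambda\Big)|\nu_1|\,d\Ho .
\]

\smallskip
\emph{Step 4: choice of the width.} Because $m\in BV\cap L^\infty$, the function $j$ is bounded and the measure $\mu=j^2\Ho|_J$ is finite. For $\delta>0$, the Borel function $\lambda_\delta=2/(j+\delta)$ lies between two positive constants, and Lemma \ref{cost} gives
\[
I(\lambda_\delta)\le E_0(u)+\delta\mu(J).
\]
By Lusin's theorem and mollification, $\lambda_\delta$ is the $\mu$-a.e.\ limit of smooth functions lying between the same constants, and $I$ converges along them. So for each $i\in\mathbb N$ there is a smooth width $\lambda$ as in Step 2 with $I(\lambda)<E_0(u)+1/i$. Denote its competitors by $U^i_\e$, and choose $\e_i\searrow0$ such that
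\[
\|U_\e^i-u\|_{W^{1,i}(\Omega)}<\frac1i\quad\text{and}\quad E_\e(U^i_\e)<E_0(u)+\frac1i\qquad\text{for }\e\le\e_i .
\]
For $\e_{i+1}<\e\le\e_i$, let $u_\e$ be a mollification of $U^i_\e$ fine enough to satisfy the same two inequalities. This is possible because $\nabla U^i_\e$ and $\dx^2U^i_\e$ are locally bounded on $\R^2$. Then $u_\e\to u$ in $W^{1,p}(\Omega)$ for all $p<\infty$, and $\limsup E_\e(u_\e)\le E_0(u)$. Theorem \ref{lbd} supplies the opposite inequality.
\end{proof}

\end{document}
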